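\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{$S^1$ Reduction of 4D $\mathcal{N}\geq 3$ SCFTs and\\
the Pole of the ABJM Grand Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the superconformal index of a 4D $\mathcal{N}\geq 3$
superconformal field theory (SCFT) is encoded in the $S^3_b$ partition
function of its circle reduction. We first derive a theory-independent
formula for the mixing of the 4D R-symmetry with the 3D $\mathcal{N}=6$
flavor symmetry. In the ABJM theory, this mixing puts the masses on a
hyperplane where the partition function diverges. We prove that the grand
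potential has only a simple pole there, and we compute its residue for
arbitrary level, squashing and remaining masses. We then prove that this
residue determines the small $S^1$ expansion of the fully refined index of
$\mathcal{N}=4$ $U(N)$ super Yang-Mills theory to all orders, including its
normalization. For $USp(2N)$, it determines the 4D grand potential up to a
term independent of the radius. Previous comparisons with the ABJM theory
were limited to the leading divergence of the Schur index.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

D3-branes probing the F-theory background
$(\mathbb{C}^3\times T^2)/\mathbb{Z}_k$ give $\mathcal{N}=4$ super
Yang-Mills (SYM) theories for $k=1,2$, and $\mathcal{N}=3$ SCFTs for
$k=3,4,6$ \cite{GR,AT}. On a circle they become M2-branes, whose low energy
theory at a $\mathbb{C}^4/\mathbb{Z}_k$ point is the ABJM theory \cite{ABJM}
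or an ABJ variant of it \cite{ABJ}. Since a 4D index generally reduces to an
$S^3_b$ partition function when the circle shrinks \cite{DSV,GY,Imamura},
one expects the ABJM matrix model to know about the indices of these 4D
theories.

Nakanishi and Nishinaka \cite{NN1} showed that this comparison involves an
R-symmetry mixing. The center of the 4D $\mathfrak{u}(3)_R$ mixes with the
$\mathfrak{u}(1)_b$ symmetry of the ABJM theory. They fixed the mixing
parameter to be $\xi=-1$ by using the squashing independence of
\cite{CKS,MNT}. They also observed that the resulting constraint on the
masses makes the rank-$N$ matrix model diverge, in line with the behavior
$\beta^{-N}$ of $\mathcal{N}=4$ indices on a circle of small circumference
$\beta$ \cite{Ardehali}. In \cite{NN2}, the same authors matched the leading
divergences on the two sides for the Schur index of $U(N)$ and $USp(2N)$ SYM,
up to a numerical factor. The leading divergence of the Schur index has since
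been matched for rank-one $\mathcal{N}=3$ theories as well \cite{GNPZ}.

These results leave three questions. The first, raised in \cite{NN1}, is
whether the mixing obeys a universal formula. The second, raised in
\cite{NN2}, is whether the comparison survives away from the Schur limit,
where neither matrix model describes free fermions. The third is whether the
3D theory knows more than the leading divergence. This matters because the
leading term is just that of $N$ free multiplets divided by the order of an
orbifold group, and so it tests only the moduli space of vacua.

In this paper, we answer the first question in general, and the other two
when the 4D theory is $U(N)$ or $USp(2N)$ SYM. The mixing parameter obeys
\begin{align}
 \xi^2=\tau_R/\tau_J~,
 \label{eq:intro-xi}
\end{align}
where $\tau_R$ and $\tau_J$ are the two-point coefficients of the 3D
R-current and flavor current. For the ABJM theory, the masses that come from
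four dimensions lie on a hyperplane $\Delta_0=0$. The partition function
$Z_{N,k}$ has a pole of order $N$ there, but we prove that the grand
potential $\log\sum_N z^NZ_{N,k}$ has only a \emph{simple} pole, for all $k$
and $b$. Its residue is given by the cluster integrals of a classical gas on
a line. The 4D index turns out to describe the same gas on a circle, and we
obtain
\begin{align}
 \log\sum_{N\geq0} z^N e^{-\beta EN^2}I_{U(N)}
 =\frac{4\pi^2}{\beta}\,z\frac{\partial}{\partial z}
 \Res_{\Delta_0=0}\,\log\sum_{N\geq0} z^NZ_{N,1}+O(e^{-c/\beta})~.
 \label{eq:intro-main}
\end{align}
Here $I_{U(N)}$ is the index with all four fugacities, and $EN^2$ is the
supersymmetric Casimir energy. Thus the ABJM theory determines every
perturbative order of the small $S^1$ expansion, at every finite $N$ and
without any free normalization.

Throughout, identities between generating functions are meant order by order
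in $z$. The letters $C$ and $c$ denote positive constants that may depend on
the order and change from line to line. The formula \eqref{eq:intro-xi}
rests on standard assumptions about the RG flow, which we state below. The
results on the matrix models do not use these assumptions.

The remaining sections are arranged as follows. In Sec.~\ref{sec:mixing}, we
derive \eqref{eq:intro-xi} and set up the 4D/3D dictionary. We compute the
pole of the ABJM grand potential in Sec.~\ref{sec:3d} and the small $S^1$
expansion of the index in Sec.~\ref{sec:4d}. Sec.~\ref{sec:checks} compares
our formulas with known results and conjectures, and
Sec.~\ref{sec:conclusions} lists open problems. Two appendices collect the
facts we need about the double-sine function and cluster expansions.

\section{R-symmetry mixing for general 4D $\mathcal{N}=3$ SCFTs}
\label{sec:mixing}

\subsection{A universal formula}

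We use the conventions of \cite{NN1}. The 4D supercharges
$\mathcal{Q}^I$ and $\widetilde{\mathcal{Q}}_I$ descend to the combinations
$\mathsf{Q}^{2I-1}\pm i\mathsf{Q}^{2I}$ of 3D supercharges. The Cartan
generators $R^{\rm 4D}_I\in\mathfrak{u}(3)_R$ and
$R^{\rm 3D}_I\in\mathfrak{so}(6)_R$ assign charges $\pm1$ to the $I$-th pair
and zero to the other pairs.

We assume that the compactified theory flows to a unitary SCFT with these
$\mathcal{N}=6$ supercharges, and that the 4D currents flow to conserved
currents of the fixed point. We also take the fixed point to have a single
stress-tensor multiplet. Its $\mathcal{N}=6$ flavor symmetry is then one
$\mathfrak{u}(1)$ \cite{Bashkirov,CDI}, whose charge we call $J$. Since the
simple algebra $\mathfrak{su}(3)$ cannot mix with $J$, we have
\begin{align}
 R^{\rm 4D}_I=R^{\rm 3D}_I+\xi J
\end{align}
for a real number $\xi$. Let $\tau(X,Y)$ be the coefficient of the two-point
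function, at separated points, of the currents for two charges $X$ and $Y$.
This is a positive symmetric bilinear form. We claim that
\begin{align}
 \xi^2=\frac{\tau_R}{\tau_J}~,\qquad
 \tau_R\equiv\tau(R_3^{\rm 3D},R_3^{\rm 3D})~,\qquad
 \tau_J\equiv\tau(J,J)~.
 \label{eq:xi}
\end{align}

To show this, consider the $\mathcal{N}=4$ sub-algebra generated by
$\mathsf{Q}^1,\dots,\mathsf{Q}^4$. Its R-symmetry is
$\mathfrak{su}(2)_H\times\mathfrak{su}(2)_C$, where $\mathfrak{su}(2)_H$
descends from the $\mathfrak{su}(2)_R$ of the 4D $\mathcal{N}=2$ sub-algebra.
There are two inequivalent $\mathcal{N}=4$ flavor current multiplets
\cite{CDI}. Their primaries are dimension-one scalars in
$(\mathbf{3},\mathbf{1})$ and $(\mathbf{1},\mathbf{3})$, and we say that they
are of Higgs type and Coulomb type, respectively.

In four dimensions, $f\equiv R_3^{\rm 4D}$ is an $\mathcal{N}=2$ flavor
charge. Its current is obtained by acting with two supercharges on a moment
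map, which is an $\mathfrak{su}(2)_R$ triplet. This relation is preserved by
the flow. The infrared current, of dimension two, is therefore a descendant
of an $\mathfrak{su}(2)_H$ triplet of dimension one. By the unitarity bound,
such a triplet is an $\mathfrak{su}(2)_C$ singlet. Hence
$R_3^{\rm 3D}+\xi J$ is of Higgs type.

Now act with ${\rm diag}(1,1,1,-1,1,-1)\in SO(6)_R$. This symmetry of the
fixed point leaves $J$ invariant and flips the sign of $R_3^{\rm 3D}$. It acts
on $\mathsf{Q}^1,\dots,\mathsf{Q}^4$ as a reflection, and so it exchanges
$\mathfrak{su}(2)_H$ and $\mathfrak{su}(2)_C$. Hence $-R_3^{\rm 3D}+\xi J$ is
of Coulomb type. Operators in inequivalent multiplets are orthogonal, so that
\begin{align}
 0=\tau\big(R_3^{\rm 3D}+\xi J,\,-R_3^{\rm 3D}+\xi J\big)
 =-\tau_R+\xi^2\tau_J~,
\end{align}
which is \eqref{eq:xi}. In particular, the mixing can never vanish. The sign
of $\xi$ depends on the choice of sign for $J$.

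In the ABJ(M) theories, with $J$ normalized as in \cite{NN1}, the charge
$R_3^{\rm 3D}-J$ acts only on the hypermultiplets and $R_3^{\rm 3D}+J$ only on
the twisted hypermultiplets. The former is the one of Higgs type. We thus
recover $\xi=-1$, and see that it also holds for the
$U(N_1)_k\times U(N_2)_{-k}$ theories.

\subsection{4D fugacities and the ABJM matrix model}

The 4D index is
$I={\rm Tr}(-1)^{\mathsf F}p^{j_2-j_1-r}q^{j_2+j_1-r}t^{r+R}a^f$, and we
parameterize its fugacities as
\begin{align}
 p=e^{-\beta b}~,\qquad q=e^{-\beta/b}~,\qquad
 t=\sqrt{pq}\,e^{-i\beta m}~,\qquad a=e^{-i\beta M}~,
\end{align}
with $b>0$. We write $Q\equiv b+b^{-1}$.

The $S^3_b$ partition function of the $U(N)_k\times U(N)_{-k}$ theory with
$k\geq1$ is \cite{KWY1,HHL}
\begin{align}
 Z_{N,k}=\int\frac{d^N\!\mu\, d^N\!\nu}{(N!)^2}\,
 e^{i\pi k\sum_i(\nu_i^2-\mu_i^2)}
 \prod_{i<j}v(\mu_i-\mu_j)\,v(\nu_i-\nu_j)\prod_{i,j}h(\mu_i-\nu_j)~,
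 \label{eq:Z}
\end{align}
where
\begin{align}
 v(x)&\equiv4\sinh(\pi bx)\sinh(\pi x/b)~,\\
 h(x)&\equiv S(\Delta_0-ix)S(\Delta_1-ix)S(\Delta_2+ix)S(\Delta_3+ix)~.
\end{align}
Here $S(u)\equiv s_b(\frac{iQ}{2}-iu)$ is the double-sine function reviewed in
appendix \ref{app:S}. The parameters $\Delta_A$ are related to the three
masses of \cite{NN1} by
\begin{align}
 \Delta_{0,1}=\frac Q4-\frac i2\big(m_1\pm(m_2+m_3)\big)~,\qquad
 \Delta_{2,3}=\frac Q4+\frac i2\big(m_1\pm(m_2-m_3)\big)~,
\end{align}
and satisfy $\sum_{A=0}^3\Delta_A=Q$. The integral \eqref{eq:Z} is taken over
real eigenvalues with $\re\Delta_A>0$. It is a Fresnel integral, which we
define by inserting $e^{-\eta\sum_i(\mu_i^2+\nu_i^2)}$ and sending
$\eta\to0^+$.

The dictionary of \cite{NN1} reads $m_1=\xi(M+\frac m2+\frac{iQ}4)$, $m_2=m$
and $m_3=M-\frac m2-\frac{iQ}4$. It gives
$\Delta_0=-\frac i2(1+\xi)(M+\frac m2+\frac{iQ}{4})$. For $\xi=-1$ we find
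\begin{align}
 \Delta_0=0~,\qquad e^{-\beta\Delta_1}=a\sqrt t~,\qquad
 e^{-\beta\Delta_2}=\frac{\sqrt t}{a}~,\qquad
 e^{-\beta\Delta_3}=\frac{pq}{t}~.
 \label{eq:dict}
\end{align}
The last three are the fugacities of the three adjoint chiral multiplets of
$\mathcal{N}=4$ SYM. We work on the whole domain in which the 4D index
converges, namely
\begin{align}
 \Delta_0=0~,\qquad \Delta_1+\Delta_2+\Delta_3=Q~,\qquad
 \re\Delta_{1},\ \re\Delta_{2},\ \re\Delta_{3}>0~.
 \label{eq:domain}
\end{align}

\section{Flat directions and the pole of the grand potential}
\label{sec:3d}

\subsection{A gas on a line}

On the domain \eqref{eq:domain}, let us define
\begin{align}
 \sigma\equiv\prod_{A=1}^3S(\Delta_A)~,\qquad
 F(x)\equiv v(x)\prod_{A=1}^3S(\Delta_A+ix)S(\Delta_A-ix)~.
 \label{eq:F}
\end{align}
The function $F$ is even and smooth on $\mathbb{R}$, and \eqref{eq:asym} gives
\begin{align}
 |F(x)-1|\leq Ce^{-c|x|}~.
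 \label{eq:Fdecay}
\end{align}
We can therefore regard $F_N(y)\equiv\prod_{i<j}F(y_i-y_j)$ as the Boltzmann
weight of $N$ particles on a line with a short-range, possibly complex,
interaction. Let $F^T_\ell$ be its connected part, as defined in appendix
\ref{app:cluster}. The Mayer series for the pressure of this gas is
\begin{align}
 P(z)\equiv\sum_{\ell\geq1}P_\ell\,z^\ell~,\qquad
 P_\ell\equiv\frac{\sigma^\ell}{\ell!}\int du\;F^T_\ell(u)~.
 \label{eq:P}
\end{align}
Here and below we split $y_i=Y+u_i$ with $\sum_iu_i=0$, and define $du$ by
$d^\ell y=dY\,du$. The integrals converge absolutely by fact (iii) of appendix
\ref{app:cluster}. For example,
\begin{align}
 P_1=\sigma~,\qquad
 P_2=\frac{\sigma^2}{2}\int_{-\infty}^\infty dx\,\big(F(x)-1\big)~.
\end{align}

We expand the ABJM grand potential as
\begin{align}
 \Omega_k(z)\equiv\log\sum_{N\geq0}z^NZ_{N,k}
 =\sum_{\ell\geq1}\Omega_{\ell,k}\,z^\ell~.
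\end{align}
Our result in this section is the following. \emph{For all $b>0$ and
$k,\ell\geq1$, the coefficient $\Omega_{\ell,k}$ continues meromorphically to
a neighborhood of any point of \eqref{eq:domain}, where}
\begin{align}
 \Omega_{\ell,k}=\frac{P_\ell}{2\pi k\ell\,\Delta_0}+(\text{holomorphic})~.
 \label{eq:pole}
\end{align}
Equivalently,
\begin{align}
 z\frac{\partial}{\partial z}\Res_{\Delta_0=0}\Omega_k(z)
 =\frac{P(z)}{2\pi k}~.
 \label{eq:residue}
\end{align}
Since the pole is simple, the residue does not depend on the direction from
which the hyperplane is approached.

In the proof, $\Delta_A$ ranges over a small complex neighborhood of a point
of \eqref{eq:domain}, subject to $\sum_{A=0}^3\Delta_A=Q$. We impose
$\re\Delta_0>0$ until we reach \eqref{eq:exact}.

\subsection{Cluster expansion of the ABJM matrix model}

We first isolate the factor of $h$ that becomes singular at $\Delta_0=0$. By
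\eqref{eq:shift}, we can write $h=Kg$ with
\begin{align}
 K(x)&\equiv\frac{1}{2\sin\pi b(\Delta_0-ix)}~,\\
 g(x)&\equiv S(b+\Delta_0-ix)S(\Delta_1-ix)S(\Delta_2+ix)S(\Delta_3+ix)~.
\end{align}
Cauchy's determinant formula gives
\begin{align}
 \prod_{i<j}4\sinh\pi b(\mu_i-\mu_j)\sinh\pi b(\nu_i-\nu_j)
 \prod_{i,j}K(\mu_i-\nu_j)=\det_{i,j}K(\mu_i-\nu_j)~.
\end{align}
The Fermi gas approach \cite{KWY2,MP} needs the rest of the integrand to be a
second determinant, which happens only for special parameters. We only use
the fact that the rest is antisymmetric in the $\nu_j$. All $N!$ terms of the
determinant then contribute equally, and we can keep the diagonal one. In
terms of $x_i\equiv\mu_i-\nu_i$ and $y_i\equiv(\mu_i+\nu_i)/2$, we obtain
\begin{align}
 Z_{N,k}=\lim_{\eta\to0^+}\frac1{N!}\int\prod_{i=1}^N
 \Big[dx_i\,dy_i\,e^{-2\pi ikx_iy_i-\eta(2y_i^2+x_i^2/2)}K(x_i)\Big]
 W_N(x,y)~,
 \label{eq:pairs}
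\end{align}
where
\begin{align}
 W_N&\equiv\prod_ig(x_i)\prod_{i<j}U_{ij}~,\\
 U_{ij}&\equiv4\sinh\frac{\pi(\mu_i-\mu_j)}{b}\,
 \sinh\frac{\pi(\nu_i-\nu_j)}{b}\;g(\mu_i-\nu_j)\,g(\mu_j-\nu_i)~.
\end{align}
This is a gas of $N$ identical pairs of eigenvalues, with positions $y_i$ and
sizes $x_i$. The weight $W_N$ is invariant under a common shift of the $y_i$,
and is holomorphic at $\Delta_0=0$.

We now show that the pairs interact only at short distances. We keep $y_i$
real but allow $|\im x_i|\leq\delta$, with $\delta>0$ small enough for $g$ to
be holomorphic in this strip. All estimates on $g$ and $W_N$ below are uniform
in our neighborhood of parameters.

When \eqref{eq:asym} is applied to $g$, the terms quadratic in $x$ cancel.
Using $\sum_A\Delta_A=Q$ for the linear terms, we find
\begin{align}
 g(x)=e^{\pm(i\vartheta-\pi x/b)}\big(1+O(e^{-c|\re x|})\big)
 \qquad\text{for}\quad\pm\re x\geq0~,
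 \label{eq:g}
\end{align}
where $\vartheta$ is independent of $x$. We are free to decrease $c$, and we
take $c<\pi b$. Two consequences follow.

First, $W_N$ is bounded. Indeed, \eqref{eq:g} gives
$|W_N|\leq Ce^{\pi\mathcal{D}/b}$ with
\begin{align}
 \mathcal{D}\equiv\sum_{i<j}\big(|\mu_i-\mu_j|+|\nu_i-\nu_j|\big)
 -\sum_{i,j}|\mu_i-\nu_j|~,
\end{align}
where real parts of the eigenvalues are understood. Let $n_\mu(s)$ and
$n_\nu(s)$ count the $\mu_i$ and the $\nu_i$ to the left of $s$. A distance is
the measure of the set of $s$ that separate its two endpoints, so
\begin{align}
 \mathcal{D}&=\int ds\,\big[n_\mu(N-n_\mu)+n_\nu(N-n_\nu)
 -n_\mu(N-n_\nu)-n_\nu(N-n_\mu)\big]\nonumber\\
 &=-\int ds\,(n_\mu-n_\nu)^2\leq0~.
\end{align}

Second, distant pairs decouple. Let $X\equiv\max_i|\re x_i|$, and suppose that
$y_i-y_j\geq X$. The four differences $\mu_i-\mu_j$, $\nu_i-\nu_j$,
$\mu_i-\nu_j$ and $\nu_i-\mu_j$ then have real parts at least $y_i-y_j-X$. In
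$U_{ij}$ the two factors $e^{\pm i\vartheta}$ cancel. The exponentials also
cancel, because the first two differences have the same sum as the last two.
Therefore
\begin{align}
 U_{ij}=1+O\big(e^{-c(|y_i-y_j|-X)}\big)\qquad\text{for}\quad|y_i-y_j|\geq X~.
 \label{eq:U}
\end{align}

These two properties bound the connected part $W^T_\ell$. For $\ell\geq2$, the
points $y_1,\dots,y_\ell$ can be split into two groups separated by a gap
$G\geq\diam(y)/\ell$. If $G\geq X$, then \eqref{eq:U} shows that the weight of
any subset of the pairs factorizes across the gap, up to $O(e^{-c(G-X)})$.
Fact (ii) of appendix \ref{app:cluster} then gives
$|W_\ell^T|\leq Ce^{-c(G-X)}$. If $G<X$, the same inequality holds because
$W^T_\ell$ is bounded. Hence, for all $\ell\geq 1$,
\begin{align}
 |W^T_\ell(x,y)|\leq
 C\exp\Big(c\sum_i|\re x_i|-\frac c\ell\diam(y)\Big)~.
 \label{eq:WT}
\end{align}
The growth in $x_i$ is compensated by $K(x_i)$, which decays as
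$e^{-\pi b|\re x_i|}$.

For $\eta>0$, fact (i) of appendix \ref{app:cluster} says that
$\Omega_{\ell,k}$ is given by the integral in \eqref{eq:pairs} with $N=\ell$
and with $W_N$ replaced by $W^T_\ell$. Since $W_\ell^T$ does not depend on the
center of mass $Y$, we can integrate over $Y$:
\begin{align}
 \int dY\,e^{-2\pi ikY\sum_ix_i-2\eta\ell Y^2}
 =\sqrt{\frac{\pi}{2\eta\ell}}\;
 e^{-\frac{\pi^2k^2}{2\eta\ell}(\sum_ix_i)^2}
 \ \xrightarrow{\ \eta\to0^+\ }\ \frac1k\,\delta\Big(\sum_ix_i\Big)~.
\end{align}
The rest of the integrand is continuous, and by \eqref{eq:WT} it decays
exponentially in all remaining variables, uniformly in $\eta$. The limit
$\eta\to0^+$ therefore exists, and is the absolutely convergent integral
\begin{align}
 \Omega_{\ell,k}&=\frac{1}{k\,\ell!}\int d^\ell x\;
 \delta\Big(\sum_ix_i\Big)\,\Phi(x)\prod_iK(x_i)~,
 \label{eq:Omega}\\
 \Phi(x)&\equiv\int du\;e^{-2\pi ik\sum_ix_iu_i}\,W^T_\ell(x,u)~.
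\end{align}
Since $Z_{N,k}$ is a polynomial in the $\Omega_{\ell,k}$, this also proves
that the limit defining \eqref{eq:Z} exists.

\subsection{The residue}

As $\Delta_0\to0$, the poles of the $K(x_i)$ pinch the contour in
\eqref{eq:Omega}. To extract the singularity, define
\begin{align}
 H(x)\equiv\Phi(x)\prod_{i=1}^\ell2\pi(\Delta_0-ix_i)K(x_i)~,\qquad
 \widehat H(s)\equiv\int d^\ell x\,e^{2\pi is\cdot x}H(x)~.
\end{align}
We decrease $\delta$ so that $2\pi k\ell\delta<c/\ell$ and $2\delta<1/b$. By
\eqref{eq:WT}, $H$ is then holomorphic for $|\im x_i|\leq\delta$ and decays
exponentially there. It is also holomorphic in the $\Delta_A$, including at
$\Delta_0=0$. Shifting the contours gives
\begin{align}
 |\widehat H(s)|\leq Ce^{-2\pi\delta\sum_i|s_i|}~.
 \label{eq:Hhat}
\end{align}

The integral of a Schwartz function against $\delta(\sum_ix_i)$ equals the
integral of its Fourier transform along the line
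$(\lambda,\dots,\lambda)$. We apply this to \eqref{eq:Omega} and use
\begin{align}
 \frac{e^{2\pi i\lambda x_i}}{2\pi(\Delta_0-ix_i)}
 =\int_\lambda^\infty ds_i\,e^{2\pi is_ix_i}\,e^{-2\pi\Delta_0(s_i-\lambda)}~.
\end{align}
With $s_{\min}\equiv\min_is_i$, the result is
\begin{align}
 \Omega_{\ell,k}
 &=\frac1{k\,\ell!}\int d^\ell s\,\widehat H(s)
 \int_{-\infty}^{s_{\min}}d\lambda\;e^{-2\pi\Delta_0\sum_i(s_i-\lambda)}
 \nonumber\\
 &=\frac{1}{2\pi k\ell\,\Delta_0}\cdot\frac1{\ell!}\int d^\ell s\,
 \widehat H(s)\,e^{-2\pi\Delta_0\sum_i(s_i-s_{\min})}~.
 \label{eq:exact}
\end{align}
By \eqref{eq:Hhat}, the last integral is holomorphic for
$|\Delta_0|<\delta/(2\ell)$. This gives the meromorphic continuation and shows
that the pole is at most simple.

At $\Delta_0=0$, the last integral in \eqref{eq:exact} equals
$H(0)=b^{-\ell}\Phi(0)$. We therefore need $W_N$ at $x_i=\Delta_0=0$. From
\eqref{eq:special} we find $g(0)=b\sigma$ and, with $y=y_i-y_j$,
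\begin{align}
 U_{ij}=4\sinh^2\frac{\pi y}{b}\cdot\frac{\sinh\pi by}{\sinh(\pi y/b)}
 \prod_{A=1}^3S(\Delta_A+iy)S(\Delta_A-iy)=F(y)~.
\end{align}
Thus $W^T_\ell=(b\sigma)^\ell F^T_\ell$ at this point, and
$H(0)=\ell!\,P_\ell$. This completes the proof of \eqref{eq:pole}.

Exponentiating \eqref{eq:pole}, we see that $Z_{N,k}$ has a pole of order
exactly $N$:
\begin{align}
 Z_{N,k}=\frac{1}{k^NN!}
 \left(\frac{S(\Delta_1)S(\Delta_2)S(\Delta_3)}{2\pi\Delta_0}\right)^N
 +O(\Delta_0^{1-N})~.
 \label{eq:leading3d}
\end{align}
This is the precise form of the divergence noticed in \cite{NN1}. It extends
the computation of \cite{NN2} to general squashing and masses, and uses only
$P_1$. The higher $P_\ell$ contain the interactions.

\section{Small $S^1$ expansion of the 4D index}
\label{sec:4d}

We now turn to $\mathcal{N}=4$ SYM with a connected gauge group $G$. We set
\begin{align}
 L\equiv\frac{2\pi}{\beta}~,\qquad
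 E\equiv\frac{\Delta_1\Delta_2\Delta_3}{2}~,\qquad
 \widehat I_G\equiv e^{-\beta E\dim G}\,I_G~,
\end{align}
where $E\dim G$ is the supersymmetric Casimir energy \cite{BBK}. We will prove
that, \emph{as $\beta\to0$ at any point of \eqref{eq:domain},}
\begin{align}
 \log\sum_{N\geq0}z^N\widehat I_{U(N)}
 &=\frac{4\pi^2}{\beta}\,z\frac{\partial}{\partial z}
 \Res_{\Delta_0=0}\Omega_{1}(z)+O(e^{-c/\beta})~,
 \label{eq:mainU}\\
 \log\sum_{N\geq0}z^N\widehat I_{USp(2N)}
 &=\frac{4\pi^2}{\beta}\,z\frac{\partial}{\partial z}
 \Res_{\Delta_0=0}\Omega_{2}(z)+\Sigma(z)+O(e^{-c/\beta})~,
 \label{eq:mainSp}
\end{align}
\emph{where $\Sigma(z)$ is independent of $\beta$ and given by
\eqref{eq:Sigma}.} By \eqref{eq:residue}, the first terms on the right-hand
sides are $LP(z)$ and $\frac12LP(z)$, respectively.

\subsection{The index as a gas on a circle}

With the fugacities \eqref{eq:dict}, the index is \cite{KMMR}
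\begin{align}
 I_G=\int_GdU\,\exp\sum_{n\geq1}\frac{1-w(n\beta)}{n}\chi_{\rm adj}(U^n)~,
 \qquad
 w(s)\equiv\frac{\prod_{A=1}^3(1-e^{-s\Delta_A})}{(1-e^{-sb})(1-e^{-s/b})}~.
\end{align}
Let $r_G$ be the rank and $\mathcal{W}$ the Weyl group of $G$. Writing
$U=e^{i\beta x}$, Weyl's integration formula gives
\begin{align}
 I_G&=\frac{(I_{U(1)})^{r_G}}{|\mathcal W|}
 \Big\langle\prod_{\alpha>0}\mathcal{E}(\alpha(x))\Big\rangle~,\\
 \mathcal{E}(x)&\equiv|1-e^{i\beta x}|^2
 \exp\Big(2\sum_{n\geq1}\frac{1-w(n\beta)}{n}\cos n\beta x\Big)~,
\end{align}
where $\langle\cdots\rangle$ is the average over the maximal torus. We claim
that
\begin{align}
 \mathcal{E}(x)=e^{2\beta E}F_L(x)~,\qquad
 F_L(x)\equiv\prod_{n\in\mathbb{Z}}F(x+nL)~.
 \label{eq:images}
\end{align}
This is an instance of the expression of the elliptic gamma function as a
product of double-sine functions \cite{Narukawa}, and can be seen directly as
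follows.

Both sides are holomorphic on \eqref{eq:domain}, so we may take the $\Delta_A$
real. Since $\Delta_1+\Delta_2+\Delta_3=Q$, we have
\begin{align}
 w(s)=\frac{2\prod_{A=1}^3\sinh\frac{s\Delta_A}{2}}
 {\sinh\frac{sb}{2}\sinh\frac{s}{2b}}
 =\frac{\sinh\frac{sQ}{2}-\sum_{A=1}^3\sinh\big(s(\frac Q2-\Delta_A)\big)}
 {2\sinh\frac{sb}{2}\sinh\frac{s}{2b}}~.
\end{align}
In particular, $w(s)/s$ is even and equals $2E$ at $s=0$. We insert
\eqref{eq:intrep} into \eqref{eq:F}, writing $1/v(x)$ as the limit of
$S(\varepsilon+ix)S(\varepsilon-ix)$ for $\varepsilon\to0^+$. The subtraction
terms cancel, and we obtain
\begin{align}
 \log F(x)=-\int_{-\infty}^\infty ds\,\frac{w(s)}{s}\,e^{isx}\qquad(x\neq0)~.
\end{align}
The function $\log F$ is integrable, and its Fourier transform is
$-2\pi w(s)/s$. Its periodization $\log F_L$ therefore has Fourier
coefficients $-w(n\beta)/n$ for $n\neq0$, and $-2\beta E$ for $n=0$. The
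function $\log\mathcal{E}$ has the same coefficients for $n\neq0$ and has zero
mean. This proves \eqref{eq:images}.

As $x\to0$, we have $\mathcal{E}(x)\sim(\beta x\,I_{U(1)})^2$ and
$F(x)\sim(2\pi x\sigma)^2$. Since $I_{U(1)}$ and $\sigma$ are positive for real
$\Delta_A$, \eqref{eq:images} also implies
\begin{align}
 \widehat I_{U(1)}=L\sigma_L~,\qquad
 \sigma_L\equiv\sigma\prod_{n\geq1}F(nL)=\sigma+O(e^{-cL})~.
\end{align}
We thus arrive at the exact formula
\begin{align}
 \widehat I_G=\frac{(L\sigma_L)^{r_G}}{|\mathcal W|}
 \Big\langle\prod_{\alpha>0}F_L(\alpha(x))\Big\rangle~.
 \label{eq:gas4d}
\end{align}
From \eqref{eq:Fdecay} we have, uniformly in $L\geq1$,
\begin{align}
 |F_L(x)-1|&\leq Ce^{-c\dist(x,L\mathbb{Z})}~,\label{eq:FL1}\\
 |F_L(x)-F(x)|&\leq Ce^{-cL/2}\qquad\text{for}\quad|x|\leq L/2~.
 \label{eq:FL2}
\end{align}
The first bound already gives
$\widehat I_G=(L\sigma)^{r_G}|\mathcal W|^{-1}(1+O(\beta))$ for every $G$, in
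agreement with \cite{Ardehali,NN2}.

\subsection{Gauge group $U(N)$}

For $G=U(N)$, \eqref{eq:gas4d} is the partition function of $N$ particles on a
circle of length $L$:
\begin{align}
 \widehat I_{U(N)}=\frac{\sigma_L^N}{N!}\int_{(\mathbb{R}/L\mathbb{Z})^N}d^Nx\,
 \prod_{i<j}F_L(x_i-x_j)~.
\end{align}
Let $F^T_{L,\ell}$ be the connected part of the integrand. By fact (i) and
translation invariance, the coefficient of $z^\ell$ on the left-hand side of
\eqref{eq:mainU} is
\begin{align}
 L\,\frac{\sigma_L^\ell}{\ell!}\int_{[-L/2,L/2]^{\ell-1}}d^{\ell-1}x\;
 F^T_{L,\ell}(x_1,\dots,x_{\ell-1},0)~.
 \label{eq:coefU}
\end{align}
Fact (iii), applied with \eqref{eq:FL1} and with \eqref{eq:Fdecay}, shows that
both $F^T_{L,\ell}$ and $F^T_\ell$ are bounded by $Ce^{-c\max_i|x_i|}$. Up to
an exponentially small error, we can therefore restrict the integral to
$|x_i|\leq L/4$. In this region \eqref{eq:FL2} lets us replace $F_L$ with $F$,
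after which we extend the integral to $\mathbb{R}^{\ell-1}$. Hence
\eqref{eq:coefU} equals $LP_\ell+O(e^{-cL})$, which proves \eqref{eq:mainU}.

It follows that $\widehat I_{U(N)}$ is a polynomial in $1/\beta$ up to
exponentially small terms, and that all its coefficients are ABJM residues:
\begin{align}
 \widehat I_{U(N)}=\sum_{\sum_\ell\ell n_\ell=N}\ \prod_{\ell\geq1}
 \frac{1}{n_\ell!}\left(\frac{4\pi^2\ell}{\beta}
 \Res_{\Delta_0=0}\Omega_{\ell,1}\right)^{n_\ell}+O(e^{-c/\beta})~.
 \label{eq:canonical}
\end{align}
The factor $\ell$ in this formula has a simple origin. In three dimensions, a
cluster of $\ell$ pairs moves along a half-line with weight
$e^{-2\pi k\ell\Delta_0Y}$, and so sees an effective length
$1/(2\pi k\ell\Delta_0)$. In four dimensions, every cluster sees the same
length $L$. An identification of the 3D regulator with $\beta$, as used for
the leading term in \cite{NN2}, must therefore be made separately for each
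cluster size.

\subsection{Gauge group $USp(2N)$}

For $G=USp(2N)$ we have $|\mathcal W|=2^NN!$. Using $x_i\to-x_i$, we can write
\eqref{eq:gas4d} as a gas on an interval:
\begin{align}
 \widehat I_{USp(2N)}&=\frac{\sigma_L^N}{N!}\int_{[0,L/2]^N}d^Nx\;V_{L,N}~,\\
 V_{L,N}&\equiv\prod_iF_L(2x_i)\prod_{i<j}F_L(x_i-x_j)F_L(x_i+x_j)~.
\end{align}
We need the integral of $V^T_{L,\ell}$, which we split into $F^T_\ell$ and
$V^T_{L,\ell}-F^T_\ell$. The first part gives
\begin{align}
 \int_{[0,L/2]^\ell}d^\ell x\,F^T_\ell
 =\int du\,\Big(\frac L2-\diam(u)\Big)F^T_\ell(u)+O(e^{-cL})~.
 \label{eq:bulk}
\end{align}

For the second part, let $\rho$ be the distance from $\{x_1,\dots,x_\ell\}$ to
$\{0,L/2\}$. For all $i$ and $j$, the distance from $x_i+x_j$ to $L\mathbb{Z}$
is at least $\max(|x_i-x_j|,\rho)$. Fact (iii) then bounds $V^T_{L,\ell}$ and
$F^T_\ell$ by $Ce^{-c\diam(x)}$, while \eqref{eq:FL1} and \eqref{eq:FL2} bound
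their difference by $Ce^{-c\rho}$. The geometric mean of the two bounds is
\begin{align}
 |V^T_{L,\ell}-F^T_\ell|\leq Ce^{-c(\diam(x)+\rho)/2}~.
\end{align}
Up to an exponentially small error, the second part thus comes from
configurations with all points within $L/8$ of the same endpoint. The two
endpoints contribute equally, by $x_i\to L/2-x_i$. Near $x_i=0$ we can replace
$F_L$ with $F$ and extend the integral to $\mathbb{R}_+^\ell$. We denote the
resulting weight by $V_{\infty,\ell}$. Adding \eqref{eq:bulk}, we obtain
\eqref{eq:mainSp} with
\begin{align}
 \Sigma(z)=\sum_{\ell\geq1}\frac{(\sigma z)^\ell}{\ell!}
 \left[2\int_{\mathbb{R}_+^\ell}d^\ell x\,\big(V^T_{\infty,\ell}-F^T_\ell\big)
 -\int du\,\diam(u)\,F^T_\ell(u)\right]~.
 \label{eq:Sigma}
\end{align}

\section{Consistency checks}
\label{sec:checks}

\subsection{The Schur limit}

The Schur limit $t=q$ corresponds to $\Delta_3=b$ and
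$\Delta_{1,2}=\frac1{2b}\pm iM$. Here \eqref{eq:shift} gives
\begin{align}
 \sigma=\frac{b}{2\cosh\pi bM}~,\qquad
 F(x)=\frac{\sinh^2\pi bx}{\cosh\pi b(x+M)\cosh\pi b(x-M)}~.
\end{align}
The weight $\sigma^NF_N$ is now the Cauchy determinant of the kernel
$b/\big(2\cosh\pi b(y_i-y_j+M)\big)$. Our gas thus reduces to free fermions,
as expected from \cite{BDF}, and its pressure for real $M$ is
\begin{align}
 P(z)=b\int_{-\infty}^\infty ds\,
 \log\left(1+\frac{z\,e^{2\pi ibMs}}{2\cosh\pi s}\right)~.
\end{align}
The product $LP(z)$ depends only on $\beta/b$ and $bM$, which is the squashing
independence used in \cite{NN1}. At $b=1$, the term linear in $z$ reproduces
the factor $(2\cosh\pi M)^{-N}$ found in \cite{NN2}.

To test a subleading term, take $b=1$ and $M=0$. Then $P_1=\frac12$ and
$P_2=-\frac1{4\pi}$, so \eqref{eq:canonical} gives
\begin{align}
 \widehat I_{U(2)}=\frac{\pi^2}{2\beta^2}-\frac{1}{2\beta}+O(e^{-c/\beta})~.
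 \label{eq:U2}
\end{align}
The exact unflavored Schur index of \cite{BDF} can be written as
$\widehat I_{U(2)}=\partial_\beta\log\theta$, with
$\theta\equiv\sum_{n\in\mathbb{Z}}(-1)^ne^{-\beta n^2/2}$. Poisson resummation
gives $\theta=2\sqrt{2\pi/\beta}\,e^{-\pi^2/(2\beta)}(1+O(e^{-c/\beta}))$, which
reproduces both terms of \eqref{eq:U2}.\footnote{For high-temperature
expansions of Schur indices and their relation to modularity, see
\cite{Ardehali,AMR}.}

\subsection{Large $N$ and the Airy conjecture}

Away from the Schur limit, we can compare \eqref{eq:mainU} with the Airy
conjecture \cite{Hristov,BHR}. This comparison is heuristic, since it uses
\eqref{eq:mainU} at large $z$ and not order by order. We take the $\Delta_A$
real.

The conjecture states that, up to non-perturbative terms at large
$\zeta\equiv\log z$, the grand potential is
$\frac13\mathcal{C}\zeta^3+\mathcal{B}\zeta+\mathcal{A}$. In our normalization,
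Eq.~(3.3) of \cite{BGGPS} reads
\begin{align}
 \mathcal{C}=\frac{1}{8\pi^2k\,\Delta_0\Delta_1\Delta_2\Delta_3}~,\qquad
 \mathcal{B}=\frac{k}{24}+\frac{1}{24k}\left(\sum_{A<A'}
 \frac{1}{\Delta_A\Delta_{A'}}-\sum_{A}\frac{Q}{\Delta_A}\right)~,
\end{align}
where $A,A'$ run from $0$ to $3$. Both have a simple pole at $\Delta_0=0$, and
the right-hand side of \eqref{eq:mainU} becomes
\begin{align}
 \frac{\zeta^2}{4\beta E}
 +\frac{\pi^2}{6\beta}\left(\sum_{A=1}^3\frac1{\Delta_A}-Q\right)~.
 \label{eq:airy}
\end{align}

On the 4D side, large $z$ selects large $N$, where the index tends to
\cite{KMMR}
\begin{align}
 I_{U(\infty)}=\prod_{n\geq1}
 \frac{(1-p^n)(1-q^n)}{\prod_{A=1}^3(1-e^{-n\beta\Delta_A})}~.
\end{align}
The modular property of the Dedekind eta function and a Gaussian sum give, up
to exponentially small terms,
\begin{align}
 \log I_{U(\infty)}&\simeq\frac{\pi^2}{6\beta}
 \left(\sum_{A=1}^3\frac1{\Delta_A}-Q\right)-\frac12\log\frac{\pi}{\beta E}~,\\
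 \log\sum_{N\geq 0}e^{\zeta N-\beta EN^2}&\simeq\frac{\zeta^2}{4\beta E}
 +\frac12\log\frac{\pi}{\beta E}~.
\end{align}
The logarithms cancel in the sum, as \eqref{eq:mainU} requires, and the rest
is exactly \eqref{eq:airy}. Our relation therefore maps the residue of
$\mathcal{C}$ to the 4D Casimir energy and the residue of $\mathcal{B}$ to the
large $N$ index, for all values of the squashing and masses.

\section{Conclusions and Discussions}
\label{sec:conclusions}

We have shown that the R-symmetry mixing found in \cite{NN1} is a general
property of the circle reduction of 4D $\mathcal{N}=3$ SCFTs, with magnitude
fixed by $\xi^2=\tau_R/\tau_J$. For the ABJM theory, we have proved that the
resulting divergence is a simple pole of the grand potential, and computed its
residue for every level. For $k=1$ and $2$, this residue gives the complete
perturbative dependence of the 4D grand potential on the size of the circle,
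with all fugacities turned on.

Several questions remain open.
\begin{itemize}
\item Our 3D result \eqref{eq:residue} holds for $k=3,4,6$, but our 4D
 computation needs a Lagrangian. For the S-fold theories with moduli space
 ${\rm Sym}^N(\mathbb{C}^3/\mathbb{Z}_k)$, index $I_N$ and central charge
 $a_N$, we conjecture that
 \begin{align}
  \log\sum_{N\geq0}z^Ne^{-4\beta Ea_N}I_N=\frac{2\pi}{k\beta}P(z)+O(\beta^0)~.
 \end{align}
 We have not proved this. Its rank-one Schur specialization for $k=3$ is the
 comparison made in \cite{GNPZ}.

\item The term $\Sigma(z)$ in \eqref{eq:mainSp} comes from the ends of the
 interval, which lift to the fixed points of
 $(\mathbb{C}^3\times T^2)/\mathbb{Z}_2$. One may hope to express it through
 the finite parts of ABJ(M) grand potentials at $\Delta_0=0$.

\item A rigorous evaluation of the pressure $P(z)$ at large $z$ would test the
 Airy conjecture at general squashing and masses. It would also give access to
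 the residue of the constant $\mathcal{A}$ proposed in \cite{BGGPS}.
\end{itemize}

\appendix

\section{The double-sine function}
\label{app:S}

We use the following standard properties \cite{Ruijsenaars}. In the strip
$0<\re u<Q$, the function $S(u)$ is holomorphic and non-vanishing, and
\begin{align}
 \log S(u)=\int_0^\infty\frac{ds}{s}\left(
 \frac{\sinh\big(s(\frac Q2-u)\big)}{2\sinh\frac{sb}{2}\sinh\frac{s}{2b}}
 -\frac{Q-2u}{s}\right)~.
 \label{eq:intrep}
\end{align}
It extends to a meromorphic function with
\begin{align}
 S(u+b^{\pm1})=2\sin(\pi b^{\pm1}u)\,S(u)~,\qquad S(u)S(Q-u)=1~,
 \label{eq:shift}
\end{align}
and $S(u)\sim1/(2\pi u)$ as $u\to0$. These imply
\begin{align}
 S(b)=b~,\qquad S(ix)S(-ix)=\frac1{v(x)}~,\qquad
 S(b+ix)S(b-ix)=\frac{\sinh\pi bx}{\sinh(\pi x/b)}~.
 \label{eq:special}
\end{align}
As $\im u\to\pm\infty$, uniformly for $\re u$ in a compact set,
\begin{align}
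 S(u)=\exp\left[\mp\frac{i\pi}{2}\left(\Big(u-\frac Q2\Big)^2
 -\frac{b^2+b^{-2}}{12}\right)\right]\big(1+O(e^{-c|\im u|})\big)~.
 \label{eq:asym}
\end{align}

\section{Connected functions}
\label{app:cluster}

We recall three elementary facts about the Mayer expansion; see, e.g.,
\cite{Ruelle}. Let $W_N$ be bounded symmetric functions of $N$ particles, with
$W_0=1$. For $\mathsf B\subset\{1,\dots,\ell\}$, let $W_{\mathsf B}$ be
$W_{|\mathsf B|}$ evaluated on the particles in $\mathsf B$. The connected
part is
\begin{align}
 W^T_\ell\equiv\sum_{\Pi}(-1)^{|\Pi|-1}(|\Pi|-1)!
 \prod_{\mathsf B\in\Pi}W_{\mathsf B}~,
\end{align}
where $\Pi$ runs over the set partitions of $\{1,\dots,\ell\}$. Equivalently,
it is the coefficient of $\lambda_1\cdots\lambda_\ell$ in
$\log\sum_{\mathsf B}W_{\mathsf B}\prod_{i\in\mathsf B}\lambda_i$.

\begin{itemize}
\item[(i)] If each particle is integrated with the same finite complex measure,
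 expanding the logarithm gives
 \begin{align}
  \log\sum_{N\geq0}\frac{z^N}{N!}\int W_N
  =\sum_{\ell\geq1}\frac{z^\ell}{\ell!}\int W^T_\ell~.
 \end{align}

\item[(ii)] Suppose that $\{1,\dots,\ell\}$ splits into non-empty sets
 $\mathsf A$ and $\mathsf A'$ such that
 $|W_{\mathsf B}-W_{\mathsf B\cap\mathsf A}W_{\mathsf B\cap\mathsf A'}|
 \leq\varepsilon$ for all $\mathsf B$. Then $|W^T_\ell|\leq C\varepsilon$.
 Indeed, for exactly factorized weights the above logarithm is a function of
 the $\lambda_i$ with $i\in\mathsf A$ plus a function of those with
 $i\in\mathsf A'$, so that $W_\ell^T=0$. The general case follows because
 $W^T_\ell$ is a polynomial in the bounded quantities $W_{\mathsf B}$.

\item[(iii)] Suppose that $W_N=\prod_i\phi_i\prod_{i<j}F_{ij}$. Then
 $W^T_\ell=\prod_i\phi_i\sum_\Gamma\prod_{(ij)\in\Gamma}(F_{ij}-1)$, where
 $\Gamma$ runs over the connected graphs on $\ell$ labeled vertices. If the
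 $\phi_i$ are bounded and $|F_{ij}-1|\leq Ce^{-c\,d(x_i,x_j)}$ for a metric
 $d$, it follows that $|W^T_\ell|\leq Ce^{-c\max_{i,j}d(x_i,x_j)}$, since any
 two vertices of $\Gamma$ are joined by a path.
\end{itemize}

\end{document}
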